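\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Cartan's Theorem A Characterises Stein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of Cartan's Theorem A: a complex space on which every coherent sheaf is generated by its global sections is Stein. It is enough that every non-zero coherent sheaf has a non-zero section, or that every discrete set is cut out by global holomorphic functions. There is a parallel characterisation of $1$-convex spaces.
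\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Conventions}

\subsection{Introduction}

This paper establishes one principle.
\begin{quote}
\centering
\emph{Where zeros can be prescribed, values can be prescribed.}
\end{quote}
In one variable its two halves are the theorems of Weierstrass and Mittag-Leffler. In several variables they are Cartan's Theorems A and B \cite{Ca}, \cite{GR1}. For a coherent sheaf $\FF$ on a Stein space $X$, Theorem A says that global sections generate every stalk of $\FF$, and Theorem B says that $H^{q}(X,\FF)=0$ for $q\ge1$.

It has been known since Cartan and Serre that Theorem B characterises Stein spaces. It allows one to extend an arbitrary function from a discrete set, and this produces the unbounded functions needed for holomorphic convexity. Theorem A only produces functions which \emph{vanish} on a discrete set. Does it characterise Stein spaces as well?

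Algebraic geometry suggests that it should not. The Noetherian schemes satisfying Theorem B are the affine ones, whereas Theorem A holds on every quasi-affine scheme, for instance on the punctured plane. Nevertheless the analytic answer is yes.

\begin{thm}\label{thm:main}
Let $X$ be a complex space, not necessarily reduced or of finite dimension. The following are equivalent.
\begin{enumerate}
\item $X$ is Stein.
\item Every coherent sheaf on $X$ is generated by its global sections.
\item Every non-zero coherent sheaf on $X$ has a non-zero global section.
\item Every closed discrete subset of $X$ is the common zero set of a family of holomorphic functions on $X$.
\item If $Z\subset X$ is an irreducible reduced closed subspace of positive dimension, then every closed discrete subset of $Z$ lies in the zero set of a non-zero holomorphic function on $Z$.
\end{enumerate}
\end{thm}

In particular, if the global sections functor is faithful on coherent sheaves, then it is exact.

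To our knowledge the implication $(2)\Rightarrow(1)$ was open even for manifolds. The closest earlier work is a note of Wakabayashi \cite{Wa}, which we quote from memory and do not use. It shows that a connected normal space satisfying Theorem A is holomorphically spreadable and is a domain of holomorphy in the sense of Kerner. That conclusion is weaker than being Stein. Global generation has also been studied by Li \cite{Li} as a criterion for domains of holomorphy. Other criteria retain a cohomological hypothesis. V\^aj\^aitu \cite{Va}, extending work of Laufer, Siu and Simha, proves that a holomorphically spreadable space of dimension $n$ is Stein if $H^{q}(X,\OO)$ is finite-dimensional for $0<q<n$. Breaz and V\^aj\^aitu \cite{BV} prove that a domain over a Stein manifold is Stein if $H^{q}(X,\OO)=0$ for $q\ge2$ and every topologically trivial line bundle has a non-trivial meromorphic section. Theorem \ref{thm:main} assumes neither an ambient space nor any control of cohomology.

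The proof starts from an elementary observation. If all holomorphic functions are controlled by one compact set on a connected open set of smooth points which reaches to infinity, then that open set contains a discrete set of uniqueness. So prescribing zeros bounds the connected components of the \emph{interior} of a holomorphic hull. It says nothing directly about the rest of the hull. For domains in $\C^{n}$ the lemma of Cartan and Thullen \cite{CT} shows that hulls thicken, but it relies on differentiating along global vector fields, and we have no such fields which span all tangent spaces.

We therefore measure radii of convergence along \emph{local} vector fields. Different choices give radii which agree up to a factor independent of the function, so their logarithms can be patched into plurisubharmonic functions. These detect the boundary of the interior of a hull at its smooth points. The singular locus is handled by induction on the dimension.

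Several of the tools are borrowed. Measuring distances with flows of vector fields goes back to Hirschowitz \cite{Hi}. Absorbing a bounded loss of positivity into a strictly plurisubharmonic function is the method of Elencwajg \cite{El}. Patching by maxima is due to Richberg \cite{Ri}. Functions with poles along the singular set were used in the Levi problem by Andreotti and Narasimhan \cite{AN}.

\subsection{Outline of the Paper}

\subsubsection*{Section \ref{sec:W}: The Weierstrass Property}
We isolate the property in condition (5) and bound the components of the interior of a hull (Proposition \ref{prop:bounded}). We then determine when it yields local coordinates at a general point.

\subsubsection*{Section \ref{sec:psh}: Plurisubharmonic Functions}
Here we construct the radii of convergence and patch them. The outcome, Proposition \ref{prop:CT}, is our substitute for the Cartan--Thullen lemma.

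\subsubsection*{Section \ref{sec:exh}: Exhaustion Functions}
We glue these functions to an exhaustion function of the singular locus and obtain one on the whole space (Theorem \ref{thm:exh}).

\subsubsection*{Section \ref{sec:main}: Stein and $1$-Convex Spaces}
We deduce Theorem \ref{thm:main} and two companions. The first concerns Theorem A at infinity.

\begin{thm}\label{thm:oneconvex}
For a reduced complex space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is $1$-convex.
\item Every coherent sheaf on $X$ is generated by its global sections outside a compact set, which may depend on the sheaf.
\item Every coherent sheaf on $X$ with non-compact support has a non-zero global section.
\end{enumerate}
\end{thm}

The second says that in the definition of a Stein manifold, holomorphic convexity can be replaced by a condition on zero sets.

\begin{thm}\label{thm:manifold}
Let $X$ be a connected complex manifold of positive dimension, or more generally an irreducible reduced space of positive dimension whose singular locus is Stein. Suppose that $X$ is holomorphically spreadable, or that it has a smooth strictly plurisubharmonic function. Then $X$ is Stein if and only if every closed discrete subset of $X$ lies in the zero set of a non-zero holomorphic function.
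\end{thm}

We end with two examples which delimit the hypotheses.

\subsection{Notation and Conventions}

\begin{itemize}
\item Complex spaces are Hausdorff and second countable. Our general references are \cite{GR1} and \cite{GR2}.
\item A \emph{subvariety} is a closed analytic subset with its reduced structure. A \emph{variety} is an irreducible reduced complex space. \emph{Discrete} subsets are always closed.
\item $X$ is \emph{holomorphically spreadable} if each $x\in X$ is isolated in the set of those $y$ with $f(y)=f(x)$ for all $f\in\OO(X)$.
\item For $K\subset X$ compact, $\|f\|_{K}=\sup_{K}|f|$ and $\widehat K=\{x\in X:|f(x)|\le\|f\|_{K}\text{ for all }f\in\OO(X)\}$.
\item A function on a reduced space is \emph{psh}, \emph{strictly psh}, \emph{smooth}, or \emph{smooth strictly psh} if it is locally the restriction of such a function under an embedding in an open subset of some $\C^{\nu}$. This does not depend on the embedding. Our psh functions are continuous with values in $[-\infty,\infty)$. Finite maxima of strictly psh functions are strictly psh.
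\item A compact set $N$ \emph{carries a strictly psh function} if there is a smooth strictly psh function $\rho$ on a neighbourhood of $N$. If $\theta$ is smooth near $N$, then $\theta+A\rho$ is strictly psh near $N$ for all large $A$.
\end{itemize}

We use three classical results.

\begin{thm}[\cite{N1}, \cite{AG}]\label{thm:Nar}
For a reduced space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has a continuous exhaustion function which is strictly psh outside a compact set.
\item $H^{q}(X,\FF)$ is finite-dimensional for all coherent $\FF$ and all $q\ge1$.
\item There is a proper holomorphic map $\pi:X\to X'$ to a Stein space, with $\pi_{*}\OO_{X}=\OO_{X'}$, which is an isomorphism over the complement of a finite set.
\end{enumerate}
\end{thm}

Such spaces are called \emph{$1$-convex}. They include compact spaces and the empty space. By (3) the exhaustion function can be taken smooth, and smooth strictly psh outside a compact set. Also by (3), a $1$-convex space with no compact subvariety of positive dimension is Stein.

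\begin{thm}[\cite{GR1} Chapter V, \cite{N2}]\label{thm:components}
A complex space is Stein if and only if its reduction is Stein, and this holds if and only if every irreducible component of the reduction is Stein.
\end{thm}

\begin{thm}[\cite{Ri}; see also \cite{De}]\label{thm:Rich}
A smooth strictly psh function on a subvariety $Y$ of a reduced space $X$ extends to a smooth strictly psh function on a neighbourhood of $Y$ in $X$.
\end{thm}

\section{The Weierstrass Property}\label{sec:W}

In this section we extract everything that we need from the existence of functions with prescribed zeros.

\begin{defn}
A variety $X$ has the \emph{Weierstrass property} if every discrete subset of $X$ lies in the zero set of some non-zero $f\in\OO(X)$.
\end{defn}

A compact variety never has this property, since its holomorphic functions are constant.

\subsection{Interiors of Hulls}

\begin{prop}\label{prop:bounded}
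Let $X$ be a variety with the Weierstrass property and let $K\subset X$ be compact. Then every connected open set $G\subset X_{\reg}$ contained in $\widehat K$ is relatively compact in $X$.
\end{prop}

\begin{proof}
Suppose not. Fix a compact set $B\subset G$ with non-empty interior, and compact sets $L_{k}\subset\Int L_{k+1}$ exhausting $X$. Each $G\setminus L_{k}$ is open and non-empty. We claim that there is a finite set $S_{k}\subset G\setminus L_{k}$ such that
\[
f\in\OO(G),\quad |f|\le1,\quad f|_{S_{k}}=0\qquad\Longrightarrow\qquad\|f\|_{B}\le 1/k .
\]
Otherwise take a dense sequence $(y_{j})$ in $G\setminus L_{k}$. For each $j$ there is $f_{j}\in\OO(G)$ which vanishes at $y_{1},\dots,y_{j}$ and has $|f_{j}|\le1$ and $\|f_{j}\|_{B}>1/k$. By Montel's theorem a subsequence converges locally uniformly. Its limit vanishes on $G\setminus L_{k}$ but not identically on $B$. This is impossible on a connected manifold, and the claim follows.

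The set $S=\bigcup_{k}S_{k}$ is discrete in $X$. Let $f\in\OO(X)$ vanish on $S$. Since $|f|\le\|f\|_{K}$ on $G$, we get $\|f\|_{B}\le\|f\|_{K}/k$ for every $k$. Hence $f$ vanishes on $B$, and so on the irreducible space $X$. This contradicts the Weierstrass property.
\end{proof}

\begin{cor}\label{cor:Omega}
Let $X$ be a variety with the Weierstrass property, let $K\subset\Int K'$ with $K$ and $K'$ compact, and put $U=\Int\widehat{K'}$. Let $\Omega=\Omega(K,K')$ be the union of those connected components of $U\cap X_{\reg}$ whose closure meets $K$. Then
\[
\Omega\Subset X,\qquad K\subset\overline\Omega,\qquad K\cap X_{\reg}\subset\Omega,\qquad\partial\Omega\cap X_{\reg}\cap U=\emptyset .
\]
\end{cor}

\begin{proof}
The closures in $U$ of the connected components of $U\cap X_{\reg}$ are the irreducible components of $U$. They form a locally finite cover of $U\supset K$. Thus $\Omega$ is a finite union, it is relatively compact by Proposition \ref{prop:bounded}, and its closure contains $K$. The third assertion is clear, and the fourth holds because $\Omega$ is open and closed in $U\cap X_{\reg}$.
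\end{proof}

\subsection{Local Coordinates}

Let $X$ be reduced. Let $\mathcal{Q}$ be the quotient of the sheaf of K\"ahler differentials $\Omega^{1}_{X}$ by the subsheaf generated by all $df$ with $f\in\OO(X)$. A subsheaf of a coherent sheaf which is generated by global sections is coherent, so $\mathcal{Q}$ is coherent. Put
\[
D(X)=X_{\sing}\cup\Supp\mathcal{Q}.
\]
This is a subvariety. Its complement consists of the smooth points at which global functions give local coordinates.

\begin{lem}\label{lem:rank}
Let $X$ be a variety with the Weierstrass property. If $D(X)=X$, then $X$ contains an infinite locally finite family of compact irreducible subvarieties of positive dimension.
\end{lem}

\begin{proof}
Let $n=\dim X$, and let $d$ be the maximum over $x\in X_{\reg}$ of the dimension of the span of the $df(x)$, $f\in\OO(X)$. By assumption $d<n$. Let $Y$ be the union of $X_{\sing}$ and the set where the fibre of $\mathcal{Q}$ has dimension greater than $n-d$. It is a proper subvariety. Each point of $X\setminus Y$ has a polydisc chart $(z,w)\in\Delta^{d}\times\Delta^{n-d}$ in which the $z_{i}$ are global functions and every global function is independent of $w$.

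For $x\notin Y$ consider the subvariety $M_{x}=\{y:f(y)=f(x)\text{ for all }f\in\OO(X)\}$. It meets each of these charts in a single slice $\{z\}\times\Delta^{n-d}$ or not at all. So $M_{x}\setminus Y$ is a manifold of dimension $n-d>0$. Let $F_{x}$ be the irreducible component of $M_{x}$ through $x$. Then $F_{x}\setminus Y$ is connected, dense in $F_{x}$, and a union of slices.

Let $K\subset\Int K'$ be compact sets. In each chart $\widehat{K'}$ is a union of slices, and therefore so is $U=\Int\widehat{K'}$. Hence $U$ meets $F_{x}\setminus Y$ in an open and closed subset. If $F_{x}$ meets $K$, this subset is non-empty, so $F_{x}\setminus Y$ lies in one connected component of $U\cap X_{\reg}$. The closure of that component meets $K$. We have shown that
\[
F_{x}\cap K\ne\emptyset\quad\Longrightarrow\quad F_{x}\subset\overline{\Omega(K,K')},
\]
and the set on the right is compact. Taking $K=\{x\}$ shows that $F_{x}$ is compact. Since $X$ is not compact, there is a sequence $x_{k}\in X\setminus Y$ which leaves every compact set. The same implication shows that each compact set meets $F_{x_{k}}$ for only finitely many $k$.
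\end{proof}

\section{Plurisubharmonic Functions}\label{sec:psh}

In this section $X$ is any reduced space. We attach to each $f\in\OO(X)$ a strictly psh function which measures how quickly $f$ varies, with constants that do not depend on $f$.

\subsection{Patching}

\begin{lem}[cf. \cite{Ri}]\label{lem:patch}
Let $U''_{\alpha}\Subset U'_{\alpha}\Subset U_{\alpha}$ be finitely many open sets, on whose union there is a smooth strictly psh function $\rho$. Put $W=\bigcup_{\alpha}U''_{\alpha}$. For each $C\ge1$ there is a constant $b$ with the following property.

Let $\lambda_{\alpha}:U_{\alpha}\to[0,\infty)$ be continuous functions such that $\log\lambda_{\alpha}$ is psh and $\lambda_{\alpha}\le C\lambda_{\beta}$ on $\overline{U'_{\alpha}}\cap\overline{U'_{\beta}}$ for all $\alpha,\beta$. Then there is a strictly psh function $\Lambda$ on $W$ with
\[
\log\lambda_{\alpha}-b\le\Lambda\le\log\lambda_{\alpha}+b\qquad\text{on each }U''_{\alpha}.
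\]
\end{lem}

\begin{proof}
Choose smooth functions $\theta_{\alpha}\le0$ on $X$ which equal $0$ on $U''_{\alpha}$ and $-\log C$ outside a compact subset of $U'_{\alpha}$. Choose $A$ such that each $\theta_{\alpha}+A\rho$ is strictly psh near $\overline{U'_{\alpha}}$. For $x\in W$ put
\[
\Lambda(x)=A\rho(x)+\max\{\log\lambda_{\alpha}(x)+\theta_{\alpha}(x):x\in U'_{\alpha}\}.
\]
Let $x\in U''_{\beta}$. If $x\notin U'_{\alpha}$, then $\theta_{\alpha}=-\log C$ near $x$. So near $x$ the term with index $\alpha$, where it occurs, is at most the term with index $\beta$. Hence near $x$ the maximum may be taken over the fixed set $\{\alpha:x\in U'_{\alpha}\}$, and $\Lambda$ is continuous and strictly psh. On $U''_{\beta}$ we have $\log\lambda_{\beta}\le\Lambda-A\rho\le\log\lambda_{\beta}+\log C$, and $\rho$ is bounded on $W$.
\end{proof}

\begin{cor}[cf. \cite{De}]\label{cor:pole}
Let $N\subset X$ be a compact set which carries a strictly psh function, and let $Y\subset X$ be a nowhere dense subvariety. There is a strictly psh function $\ell$ on a neighbourhood of $N$ which takes the value $-\infty$ exactly on $Y$.
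\end{cor}

\begin{proof}
Choose the sets in Lemma \ref{lem:patch} so that $N\subset W$ and the ideal of $Y$ has finitely many generators $g_{\alpha,j}$ on $U_{\alpha}$. Take $\lambda_{\alpha}=\max_{j}|g_{\alpha,j}|$. These functions are comparable on compact subsets of the overlaps.
\end{proof}

\subsection{Radii of Convergence}\label{subsec:radii}

Fix a compact set $N\subset X$ which carries a strictly psh function. All charts below are taken inside the domain of that function.

The sheaf $\Theta_{X}=\mathcal{H}om(\Omega^{1}_{X},\OO_{X})$ is coherent, and on $X_{\reg}$ it is the tangent sheaf. Each point of $N$ has a neighbourhood $\widetilde U$ which embeds as a subvariety of a ball $\widetilde B\subset\C^{\nu}$ centred at that point, and on which $\Theta_{X}$ has generators $\xi_{1},\dots,\xi_{m}$. Extend their coefficients holomorphically to $\widetilde B$. The resulting vector fields, still written $\xi_{i}$, preserve the ideal of $\widetilde U$. Let $B\Subset\widetilde B$ be a smaller concentric ball and put $U=\widetilde U\cap B$. Choose finitely many such charts, indexed by $\alpha$, and open sets $U''_{\alpha}\Subset U'_{\alpha}\Subset U_{\alpha}$ such that $W=\bigcup U''_{\alpha}$ contains $N$.

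\begin{defn}
Let $w:[0,1]\to\C^{m_{\alpha}}$ be continuous. An \emph{$\alpha$-path with control $w$} is a continuous map $\gamma:[0,1]\to\widetilde U_{\alpha}$ such that
\[
\frac{d}{dt}h(\gamma(t))=\sum_{i}w_{i}(t)\,(\xi^{\alpha}_{i}h)(\gamma(t))
\]
for all local holomorphic functions $h$ on $\widetilde U_{\alpha}$. Its \emph{size} is $\|w\|=\max_{i,t}|w_{i}(t)|$.
\end{defn}

In the coordinates of $\widetilde B_{\alpha}$ this is the differential equation $\gamma'=\sum w_{i}\,\xi_{i}^{\alpha}(\gamma)$. A solution which starts on $\widetilde U_{\alpha}$ stays there, because along it local generators of the ideal of $\widetilde U_{\alpha}$ satisfy a homogeneous linear system.

There is $r>0$, the same for all $\alpha$, such that for $x\in B_{\alpha}$ and $\|w\|\le2r$ the solution starting at $x$ exists on $[0,1]$ and stays in a fixed compact subset of $\widetilde B_{\alpha}$. Its distance from $x$ is at most a constant times $\|w\|$. For $\|u\|\le1$ and $|\zeta|<2r$, let $s_{u}(x,\zeta)$ be the endpoint of the solution with control $\zeta u$. It is holomorphic in $(x,\zeta)$.

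Let $f\in\OO(X)$. Extend $f|_{\widetilde U_{\alpha}}$ to $F\in\OO(\widetilde B_{\alpha})$ and expand
\[
F(s_{u}(x,\zeta))=\sum_{k\ge0}c_{k}(u,x)\,\zeta^{k}.
\]

\begin{defn}
For $x\in B_{\alpha}$ put
\[
\lambda_{\alpha}(f)(x)=\max\Bigl\{\frac2r,\ |F(x)|,\ \sup_{k\ge1,\ \|u\|\le1}|c_{k}(u,x)|^{1/k}\Bigr\}.
\]
The restriction to $U_{\alpha}$ does not depend on the extension $F$.
\end{defn}

We will use two estimates at points $x\in U_{\alpha}$. The first is the geometric series and the second is Cauchy's inequality.
\begin{itemize}
\item[(E1)] If $\gamma$ is an $\alpha$-path from $x$ of size at most $1/(2\lambda_{\alpha}(f)(x))$, then $|f(\gamma(1))-f(x)|\le1$.
\item[(E2)] Let $0<\sigma\le r$ and $M\ge1$. If $|f(\gamma(1))-f(x)|\le M$ for all $\alpha$-paths $\gamma$ from $x$ of size at most $\sigma$, then $|c_{k}(u,x)|^{1/k}\le M/\sigma$ for all $k\ge1$ and $\|u\|\le1$.
\end{itemize}

\begin{lem}\label{lem:lambda}
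Let $K\subset\Int K'$ be compact subsets of $X$, and let $\mathcal{B}=\{f\in\OO(X):\|f\|_{K'}\le1\}$.
\begin{enumerate}
\item Each $\lambda_{\alpha}(f)$ is finite and continuous, and its logarithm is psh.
\item There is $C\ge1$, independent of $f\in\OO(X)$, with $\lambda_{\beta}(f)\le C\lambda_{\alpha}(f)$ on $\overline{U'_{\alpha}}\cap\overline{U'_{\beta}}$.
\item The functions $\lambda_{\alpha}(f)$, $f\in\mathcal{B}$, are uniformly bounded on $K\cap\overline{U'_{\alpha}}$.
\item If $x\in U_{\alpha}\cap X_{\reg}$ and $x\notin\Int\widehat{K'}$, then $\sup_{f\in\mathcal{B}}\lambda_{\alpha}(f)(x)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cauchy's inequality gives $|c_{k}(u,x)|\le M_{F}r^{-k}$ for all $u$ and all $x\in B_{\alpha}$, where $M_{F}$ is a constant. So $|c_{k}|^{1/k}\le2/r$ for large $k$, and only finitely many $k$ matter. For fixed $k$ the functions $c_{k}(u,\cdot)$ are holomorphic and uniformly bounded on $B_{\alpha}$, hence locally equicontinuous. Thus $\lambda_{\alpha}(f)$ is continuous on $B_{\alpha}$. Its logarithm is a continuous supremum of psh functions, so it is psh.

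(2) Let $Q=\overline{U'_{\alpha}}\cap\overline{U'_{\beta}}$, and let $Q'$ be a compact neighbourhood of $Q$ in $U_{\alpha}\cap U_{\beta}$. Locally each $\xi^{\beta}_{j}$ is a holomorphic combination of the $\xi_{i}^{\alpha}$. By a partition of unity, $\xi^{\beta}_{j}=\sum_{i}g_{ji}\,\xi^{\alpha}_{i}$ on $Q'$ with continuous coefficients $g_{ji}$. A $\beta$-path in $Q'$ with control $w$ is therefore an $\alpha$-path with control $\bigl(\sum_{j}w_{j}\,g_{ji}(\gamma)\bigr)_{i}$. Hence there is $0<\varepsilon\le1$ such that every $\beta$-path of size $\sigma\le\varepsilon r$ which starts in $Q$ stays in $Q'$ and is an $\alpha$-path of size at most $\sigma/\varepsilon$.

Let $x\in Q$, write $\lambda=\lambda_{\alpha}(f)(x)\ge2/r$, and put $\sigma=\varepsilon/(2\lambda)\le\varepsilon r$. Apply (E1) in the chart $\alpha$ and then (E2), with $M=1$, in the chart $\beta$. This bounds the third entry in the definition of $\lambda_{\beta}(f)(x)$ by $2\lambda/\varepsilon$. The first two entries are the same in both charts. So $\lambda_{\beta}(f)(x)\le(2/\varepsilon)\lambda$.

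(3) There is $0<\sigma\le r$ such that $\alpha$-paths of size at most $\sigma$ which start in $K\cap\overline{U'_{\alpha}}$ stay in $K'$. For $f\in\mathcal{B}$, estimate (E2) with $M=2$ gives $\lambda_{\alpha}(f)\le\max\{1,2/\sigma\}$ on this set.

(4) Suppose that $\lambda_{\alpha}(f)(x)\le R$ for all $f\in\mathcal{B}$. The vectors $\xi_{i}^{\alpha}(x)$ span the tangent space at the smooth point $x$. So the map which sends a small constant control to the endpoint of the corresponding path from $x$ is a submersion at $0$. The endpoints of paths of size at most $1/(2R)$ therefore cover a neighbourhood $G$ of $x$ in $X$. By (E1), every $f\in\mathcal{B}$ satisfies $|f|\le R+1$ on $G$. Applying this to the powers of $f$ gives $|f|\le1$ on $G$. Hence $G\subset\widehat{K'}$, contrary to assumption.
\end{proof}

\begin{prop}\label{prop:CT}
Let $N$ be a compact set which carries a strictly psh function, and let $K\subset\Int K'$ be compact sets. There are an open set $W\supset N$ and a constant $b$ with the following property. For every compact set $T\subset(N\cap X_{\reg})\setminus\Int\widehat{K'}$ and every real $R$, there is a strictly psh function $\Phi$ on $W$ such that
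\[
\Phi\ge-b\ \text{ on }W,\qquad\Phi<0\ \text{ on }K\cap W,\qquad\Phi>R\ \text{ on }T.
\]
\end{prop}

\begin{proof}
By parts (1) and (2) of Lemma \ref{lem:lambda}, Lemma \ref{lem:patch} applies to the $\lambda_{\alpha}(f)$ with constants independent of $f$. Let $\Lambda_{f}$ be the resulting function on $W$. Since $\lambda_{\alpha}(f)\ge2/r$, the $\Lambda_{f}$ have a common lower bound. By part (3) there is $b_{1}$ with $\Lambda_{f}<b_{1}$ on $K\cap W$ for all $f\in\mathcal{B}$. By part (4) the open sets $\{\Lambda_{f}>R+b_{1}\}$, $f\in\mathcal{B}$, cover $T$. Choose a non-empty finite family $f_{1},\dots,f_{p}$ which suffices, and put $\Phi=\max_{i}\Lambda_{f_{i}}-b_{1}$.
\end{proof}

\subsection{Existence of Strictly Plurisubharmonic Functions}

The following standard facts supply the hypothesis of Proposition \ref{prop:CT}.

\begin{lem}\label{lem:cutoff}
Let $N\subset X$ be compact. If $N\cap D(X)$ carries a strictly psh function as a subset of the space $D(X)$, then $N$ carries one as a subset of $X$.
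\end{lem}

\begin{proof}
Apply Theorem \ref{thm:Rich} in a suitable open subset of $X$. It gives a smooth strictly psh function $\psi$ on an open set $V\subset X$ containing $N\cap D(X)$. Choose a smooth function $\chi$ with compact support in $V$ which equals $1$ on an open set $V_{1}\supset N\cap D(X)$. Finitely many $f_{j}\in\OO(X)$ give local coordinates at all points of $N\setminus V_{1}$. Then $\chi\psi+A\sum|f_{j}|^{2}$ is strictly psh near $N$ for large $A$.
\end{proof}

\begin{cor}[cf. \cite{AN}]\label{cor:spread}
If $X$ is holomorphically spreadable, then every compact set $N\subset X$ carries a strictly psh function.
\end{cor}

\begin{proof}
Replacing $X$ by a neighbourhood of $N$, we may assume that $X$ has finite dimension. If $D(X)$ had an interior point, the constant rank theorem would give a germ of positive dimension on which all global functions are constant. So $D(X)$ is nowhere dense. It is again holomorphically spreadable, and we conclude by induction on the dimension and Lemma \ref{lem:cutoff}.
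\end{proof}

\section{Exhaustion Functions}\label{sec:exh}

In this section we prove the inductive step.

\begin{thm}\label{thm:exh}
Let $X$ be a variety with the Weierstrass property. Suppose that
\begin{enumerate}
\item $X_{\sing}$ is $1$-convex;
\item there is a compact set $E\subset X$ such that every compact subset of $X\setminus E$ carries a strictly psh function.
\end{enumerate}
Then $X$ is $1$-convex.
\end{thm}

We keep these hypotheses for the whole section and write $Y=X_{\sing}$.

\subsection{A Neighbourhood of the Singular Locus}

Choose a smooth exhaustion function on $Y$, and enlarge $E$ so that it is smooth strictly psh on $Y\setminus E$. By Theorem \ref{thm:Rich}, its restriction to $Y\setminus E$ extends to a smooth strictly psh function $\psi$ on an open set $V_{0}\subset X\setminus E$. Fix a compact set $K_{0}$ with $E\subset\Int K_{0}$. Then $Y_{0}=Y\setminus\Int K_{0}$ is closed in $X$ and contained in $V_{0}$.

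Cover $Y_{0}$ by a family of open sets $G_{i}\Subset V_{0}$, locally finite in $X$, such that each $G_{i}$ meets $Y_{0}$ and $\psi$ varies by at most $1$ on $\overline{G_{i}}$. Put $V=\bigcup G_{i}$. Then $Y_{0}\subset V\subset\overline V\subset V_{0}$, and
\begin{equation}\label{eq:proper}
\{x\in\overline V:\psi(x)\le t\}\quad\text{is compact for every real }t.
\end{equation}
Indeed, if $\overline{G_{i}}$ meets this set, then $G_{i}$ meets the compact set $Y_{0}\cap\{\psi\le t+1\}$. This happens for only finitely many $i$.

\subsection{Separation}

\begin{defn}
A function is \emph{admissible} if it is locally the maximum of $0$ and a finite, possibly empty, family of strictly psh functions.
\end{defn}

An admissible function is continuous and non-negative, and it is strictly psh where it is positive. In the next lemma it is essential that $K^{*}$ does not depend on $L$.

\begin{lem}\label{lem:sep}
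For every compact set $K\supset K_{0}$ there is a compact set $K^{*}\supset K$ with the following property. For every compact set $L\supset K^{*}$ there is an admissible function $\varphi$ on a neighbourhood of $L$ with $\varphi=0$ on $K$ and $\varphi>0$ on $L\setminus K^{*}$.
\end{lem}

\begin{proof}
Choose a compact neighbourhood $K'$ of $K$, and let $\Omega=\Omega(K,K')$ be as in Corollary \ref{cor:Omega}. Choose $t$ with $\psi<t$ on the compact set $\overline V\cap\overline\Omega$, and put
\[
K^{*}=\overline\Omega\cup\{x\in\overline V:\psi(x)\le t\}.
\]
This set contains $K$ and is compact by \eqref{eq:proper}.

Let $L\supset K^{*}$ be compact and put $N=L\setminus\Int K$. This compact set misses $E$, so it carries a strictly psh function. Take $W$ and $b$ from Proposition \ref{prop:CT}. Shrink $W$ so that the function $\ell$ of Corollary \ref{cor:pole} is defined on it. Since $N\cap Y\subset Y_{0}\subset V$, the function $\ell$ is finite on the compact set $N\setminus V$. After adding a constant to $\ell$ we may assume that
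\begin{equation}\label{eq:ell}
\ell>0\ \text{ on }N\setminus V,\qquad\ell>\psi-t\ \text{ on }N\cap\partial V.
\end{equation}

\emph{Gluing across $\partial\Omega$.} The set $T=\{x\in N\cap\partial\Omega:\ell(x)\ge-b\}$ is compact and misses $Y$. By Corollary \ref{cor:Omega} it also misses $\Int\widehat{K'}$. Let $\Phi$ be given by Proposition \ref{prop:CT} for this $T$ and some $R\ge\sup_{N}\ell$. Then $\Phi>\ell$ on $N\cap\partial\Omega$. On $T$ this holds by the choice of $R$, and off $T$ it holds because $\ell<-b\le\Phi$. After shrinking $W$ around $N$, we have $\Phi>\ell$ on $W\cap\partial\Omega$. Define
\[
\Psi=\begin{cases}\Phi&\text{on }W\cap\Omega,\\ \max\{\Phi,\ell\}&\text{on }W\setminus\Omega.\end{cases}
\]
Near $W\cap\partial\Omega$ we have $\Psi=\Phi$. So $\Psi$ is finite, continuous and strictly psh. Since $K\subset\Omega\cup Y$ and $\ell=-\infty$ on $Y$, we have $\Psi=\Phi<0$ on $K\cap W$.

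\emph{Gluing across $\partial V$.} Let $x\in N\cap\partial V$. If $x\in\Omega$, then $\psi(x)-t<0$. If $x\notin\Omega$, then $\psi(x)-t<\ell(x)\le\Psi(x)$ by \eqref{eq:ell}. So, after shrinking $W$ again, $\psi-t<\max\{0,\Psi\}$ on $W\cap\partial V$. It follows that
\[
\varphi=\begin{cases}\max\{0,\Psi,\psi-t\}&\text{on }W\cap V,\\ \max\{0,\Psi\}&\text{on }W\setminus V\end{cases}
\]
is admissible on $W$. It vanishes on $K\cap W$, because $\Psi<0$ there and $K\subset\overline\Omega$. So it extends by zero to an admissible function on the open set $W\cup\Int K$. This set contains $L$, and $\varphi=0$ on $K$.

Finally let $x\in L\setminus K^{*}$. Then $x\in N\setminus\Omega$. If $x\in V$, then $\varphi(x)\ge\psi(x)-t>0$. If $x\notin V$, then $\varphi(x)\ge\ell(x)>0$ by \eqref{eq:ell}.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{thm:exh}]
Choose compact sets $L_{1}=K_{0},L_{2},L_{3},\dots$ exhausting $X$, with $L_{j}^{*}\subset\Int L_{j+1}$. Lemma \ref{lem:sep} gives admissible functions $\varphi_{j}$ near $L_{j+2}$ which vanish on $L_{j}$ and are positive on the compact set $L_{j+2}\setminus\Int L_{j+1}$. In particular $\varphi_{j+1}>0$ on $\partial L_{j+2}$. Multiplying them successively by large constants, we arrange that
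\[
\varphi_{j}>j\ \text{ on }L_{j+2}\setminus\Int L_{j+1},\qquad\varphi_{j+1}>\varphi_{j}\ \text{ on }\partial L_{j+2}.
\]
Put $\varphi(x)=\max\{\varphi_{j}(x):x\in L_{j+2}\}$. Near a given point $x$, all but finitely many $\varphi_{j}$ vanish. If $x\in\partial L_{j+2}$, then near $x$ the term $\varphi_{j}$ is dominated by $\varphi_{j+1}$. So near $x$ the function $\varphi$ is the maximum of finitely many $\varphi_{j}$ with $x\in\Int L_{j+2}$. Hence $\varphi$ is admissible on $X$.

Since $\varphi>j$ outside $L_{j+1}$, it is an exhaustion function and it is strictly psh outside $L_{2}$. By Theorem \ref{thm:Nar}, $X$ is $1$-convex.
\end{proof}

\section{Stein and $1$-Convex Spaces}\label{sec:main}

We now run the induction and deduce the results of the introduction.

\subsection{The Induction}

\begin{prop}\label{prop:induction}
Let $X$ be a reduced complex space. Suppose that
\begin{enumerate}
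\item every non-compact irreducible subvariety of $X$ has the Weierstrass property;
\item $X$ contains no infinite locally finite family of compact irreducible subvarieties of positive dimension.
\end{enumerate}
Then $X$ is $1$-convex.
\end{prop}

\begin{proof}
Both hypotheses pass to subvarieties.

We first show that $X$ is $1$-convex if all its irreducible components are. A component which is not Stein then contains a compact irreducible subvariety of positive dimension. The components form a locally finite family, so by (2) only finitely many of them are not Stein. The union of the others is Stein by Theorem \ref{thm:components}. It remains to see that a reduced space $A\cup B$ is $1$-convex when the subvarieties $A$ and $B$ are. Let $\mathcal{I}$ be the ideal of $A$ and let $\FF$ be coherent. In the exact sequence
\[
0\to\mathcal{I}\FF\to\FF\to\FF/\mathcal{I}\FF\to0
\]
the outer terms are coherent sheaves on $B$ and on $A$ respectively. So $H^{q}(A\cup B,\FF)$ is finite-dimensional for $q\ge1$, and Theorem \ref{thm:Nar} applies.

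We may therefore assume that $X$ is irreducible, and we use induction on $\dim X$. By the inductive hypothesis and the previous paragraph, every proper subvariety of $X$ is $1$-convex. If $X$ is compact, which includes the case of dimension $0$, there is nothing to prove. Otherwise $X$ has the Weierstrass property, and $D(X)\ne X$ by Lemma \ref{lem:rank} and (2). So $D(X)$ and $X_{\sing}$ are $1$-convex. In particular $D(X)$ has a smooth strictly psh function outside some compact set $E$. By Lemma \ref{lem:cutoff}, every compact subset of $X\setminus E$ carries a strictly psh function. Now apply Theorem \ref{thm:exh}.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$ is Theorem A, and $(2)\Rightarrow(3)$ is clear. For $(2)\Rightarrow(4)$, apply (2) to the ideal sheaf of the discrete set.

Let $Z$ be as in (5), and let $S\subset Z$ be discrete. The ideal of $S$ in $\OO_{Z}$ is a non-zero coherent $\OO_{X}$-module. Its global sections are the functions on $Z$ which vanish on $S$. This gives $(3)\Rightarrow(5)$. For $(4)\Rightarrow(5)$, choose $p\in Z\setminus S$, and restrict to $Z$ a function on $X$ which vanishes on $S$ but not at $p$.

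Assume (5). Then $X$ has no compact subvariety of positive dimension, and its reduction satisfies both hypotheses of Proposition \ref{prop:induction}. So the reduction is $1$-convex, and hence Stein. By Theorem \ref{thm:components}, $X$ is Stein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneconvex}]
For $(1)\Rightarrow(2)$, take $\pi:X\to X'$ as in Theorem \ref{thm:Nar} and apply Theorem A to $\pi_{*}\FF$, which is coherent by Grauert's direct image theorem. The implication $(2)\Rightarrow(3)$ is clear.

Assume (3). We verify the hypotheses of Proposition \ref{prop:induction}. If $Z$ is a non-compact irreducible subvariety and $S\subset Z$ is discrete, then the ideal of $S$ in $\OO_{Z}$ has support $Z$. So $Z$ has the Weierstrass property. Suppose that $(Z_{k})$ is an infinite locally finite family of compact irreducible subvarieties of positive dimension. Let $\mathcal{J}_{k}\subset\OO_{Z_{k}}$ be the ideal of a point. Then $\bigoplus_{k}\mathcal{J}_{k}$ is coherent, has non-compact support, and has no non-zero global section. This contradicts (3).
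\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
If $X$ is Stein, it has the Weierstrass property by Theorem A. Conversely, suppose that it has this property. Every compact subset of $X$ carries a strictly psh function, either by assumption or by Corollary \ref{cor:spread}. So $X$ is $1$-convex by Theorem \ref{thm:exh}. By the maximum principle it has no compact subvariety of positive dimension. Hence it is Stein.
\end{proof}

\subsection{Examples}

\begin{example}
In Theorem \ref{thm:main} (2) it is not enough to test vector bundles. Every locally free coherent sheaf on $\C^{3}\setminus\{0\}$ extends to a coherent sheaf on $\C^{3}$ \cite{Si}, and is therefore generated by its global sections. But $\C^{3}\setminus\{0\}$ is not Stein.
\end{example}

\begin{example}[cf. \cite{Gr}]
There is a connected threefold which has the Weierstrass property and no compact subvariety of positive dimension, but is not Stein. Thus the subvarieties cannot be omitted from Theorem \ref{thm:main} (5), and in Theorem \ref{thm:manifold} spreadability cannot be weakened to the absence of compact subvarieties.

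Let $C$ be an elliptic curve. Let $P$ be a line bundle of degree $0$ and infinite order, with a flat metric. Let $A$ be a line bundle of degree $2$, with a metric of translation-invariant curvature. Put
\[
X=\{(c,w,t):c\in C,\ w\in P^{-1}_{c}\setminus\{0\},\ t\in A_{c}^{-1}\},\qquad F=\{t=0\}.
\]
Since $H^{0}(C,P^{m})=0$ for $m\ne0$, Laurent expansion in $w$ gives $\OO(F)=\C$. So $X$ is not Stein. A compact subvariety of positive dimension in $X$ would be finite over $C$. Then $P$ would become trivial on a finite cover of $C$, and taking norms would show that $P$ has finite order. So there is no such subvariety.

Each $A\otimes P^{m}$, $m\in\mathbb{Z}$, is isometric to a translate of the base point free bundle $A$. Hence there is $\kappa>0$ such that for all $m$ and $c$, some section $s$ of $A\otimes P^{m}$ has $\sup|s|=1$ and $|s(c)|\ge\kappa$. Each section $s$ defines a function $s\,t\,w^{m}$ on $X$ which vanishes on $F$. For $R\ge1$ let $K_{R}=\{R^{-1}\le|w|\le R,\ |t|\le R\}$. On $\widehat{K_{R}}$ we get
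\[
\kappa\,|t|\,|w|^{m}\le R^{|m|+1}\qquad\text{for all }m\in\mathbb{Z}.
\]
When $t\neq0$ this forces $R^{-1}\le|w|\le R$ and $|t|\le R/\kappa$. So $\widehat{K_{R}}\setminus F$ is relatively compact in $X$.

Now let $S\subset X$ be discrete, and list the points of $S\setminus F$ as $p_{1},p_{2},\dots$. Each $\widehat{K_{R}}$ contains only finitely many of them. So there are non-constant $h_{k}\in\OO(X)$ with $h_{k}(p_{k})=1$ such that $\sum|h_{k}|$ converges locally uniformly. If $f_{0}\ne0$ vanishes on $F$, then $f_{0}\prod_{k}(1-h_{k})$ is a non-zero holomorphic function which vanishes on $S$.
\end{example}

\end{document}
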